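# On the distribution of the joint residence times of $N$ planar Brownian particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We release $N$ independent Brownian particles at the centre of a disc in the plane and examine the total times during which the disc contains (i) all the particles, $T_N$; (ii) at least $m$ of them, $T_N^{(m)}$; and (iii) exactly $m$ of them, $\tilde T_N^{(m)}$. The means of these times are known. We derive their limit laws as $N\to\infty$, for a threshold $2\le m\le N$ that may depend on $N$ in any way. There are four regimes, with a transition at $m\asymp N^{2/3}$ that the leading behaviour of the means does not reveal. In particular, $T_N^{(m)}$ is asymptotically Gaussian if and only if $N-m\to\infty$ and $|\ln(m/N^{2/3})|\to\infty$. Its asymptotic variance is given explicitly in every regime.

## 1. Introduction

The time that one Brownian particle accumulates in a bounded region, counting all its returns, is well understood at the level of its distribution. In the plane it becomes exponential after division by the logarithm of the observation time [1]. For a three-dimensional ball its law is known explicitly [2].

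Much less is known when several particles must be present at once. Bénichou, Coppey, Klafter, Moreau and Oshanin [3] considered $T_N$, $T_N^{(m)}$ and $\tilde T_N^{(m)}$ and calculated their means exactly. Mean joint residence times were later found for two particles with other starting points and in other dimensions [4], and for walks on finite lattices [5]. Distributions are available for functionals that are sums over particles [6,7] or over pairs [8]. The closest work on the fluctuations of a threshold functional is that of Burov and Barkai [9], who found the variance of the time during which a majority of $N$ particles occupy a half-line. To our knowledge, neither variances nor limit laws have been obtained for the times of Ref. [3].

In this paper we determine the limit laws of all three times. Every sequence $m(N)$ has a subsequence in one of the following regimes.

- **I. $N-m$ fixed.** The fluctuations are of order $1/\ln^2N$, and those of $T_N^{(m)}$ are not Gaussian, Eqs. (12) and (13). For $T_N$ we also allow unequal diffusion coefficients.
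- **II. $N-m\to\infty$ and $m/N^{2/3}\to\infty$.** The time $T_N^{(m)}$ is Gaussian, Eq. (17). The ratio of $\tilde T_N^{(m)}$ to its mean tends to a single law, of variance $1/3$, throughout this regime, Eq. (29).
- **III. $N/m^{3/2}\to\beta\in(0,\infty)$.** The fluctuations of $T_N^{(m)}$ are of order one and are not Gaussian, Eqs. (17) and (18). The limit of $\tilde T_N^{(m)}$ is a local time, Eq. (27).
- **IV. $m/N^{2/3}\to0$, including fixed $m$.** Both times are Gaussian, with variances containing a factor $N\ln(N/m^{3/2})$, Eq. (19).

Several ingredients have appeared in other settings. The Poisson system of regime I is that of Brown and Resnick [10], which is known to govern the maxima of squared Bessel processes [11]. The Hurst exponent $1/4$ met in regime II also describes empirical quantiles of Brownian particles [12]. The logarithm of regime IV is familiar for linear functionals of planar Poisson systems [6].

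The applications proposed in Ref. [3], a receptor with an activation threshold and coincidence events in fluorescence correlation spectroscopy, involve individual realizations. Our results show how far a realization departs from the mean.

## 2. The model

The particles start at the centre of a disc $\mathcal S$ of radius $R$ and have diffusion coefficients $D_j$. Let $\eta_j(t)$ be the indicator that particle $j$ is in $\mathcal S$, and let $K(t)=\sum_j\eta_j(t)$. For $2\le m\le N$,

$$
T_N^{(m)}=\int_0^\infty \mathbf 1\{K(t)\ge m\}\,dt,\qquad 
\tilde T_N^{(m)}=\int_0^\infty \mathbf 1\{K(t)=m\}\,dt, \tag{1}
$$

and $T_N=T_N^{(N)}$. We put $k=N-m$. Brackets denote expectation, $\Rightarrow$ denotes convergence in law, and $\phi$ is the standard normal density. The letters $c,C$ stand for positive constants independent of $N$.

Unless stated otherwise, all $D_j$ equal $D$. Lengths are measured in units of $R$ and times in units of $\tau=R^2/4D$. The propagator, and the probabilities of being outside and inside the disc, are then

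$$
g_t(\mathbf r)=\frac{e^{-|\mathbf r|^2/t}}{\pi t},\qquad q(t)=e^{-1/t},\qquad p(t)=1-q(t). \tag{2}
$$

The count $K$ passes the level $m$ in a time window of centre $a$ and width $b$, which we parametrize by $t_x=a+bx$. In regime I we take $a=1/L$ and $b=1/L^2$, with $L=\ln N$. In the other regimes,

$$
u=\ln\frac Nk,\qquad \sigma^2=\frac{km}{N},\qquad a=\frac1u,\qquad b=\frac{\sigma}{ku^2}. \tag{3}
$$

For $m=o(N)$ one has $b\sim N/m^{3/2}$, so $b\to\beta$ in regime III and $b\to\infty$ in regime IV. In regime II, $(1+u)^2b\to0$. Indeed, $u^2b\le k^{-1/2}$, while $b\le 2N/m^{3/2}$ if $m\le N/2$ and $u\ge\ln2$ otherwise.

We shall need Smoluchowski's correlation function

$$
\rho(h)=\frac1\pi\int_{\mathcal S}\int_{\mathcal S}g_{|h|}(\mathbf r-\mathbf r')\,d\mathbf r\,d\mathbf r',\qquad\rho(0)=1. \tag{4}
$$

Translating the disc by $\mathbf r$ uncovers a crescent whose area is at most $2|\mathbf r|$, and is asymptotic to $2|\mathbf r|$ for small $\mathbf r$. The average of this area against $g_{|h|}$ is $\pi(1-\rho(h))$. Hence $\rho$ is continuous, and

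$$
0<\rho(h)\le1/|h|,\qquad 1-\rho(h)\asymp\min(1,|h|^{1/2}). \tag{5}
$$

We write $G$ for the centred stationary Gaussian process with covariance $\rho$.

Finally, let $\Sigma$ be any sum of independent Bernoulli variables, with mean $M$ and variance $V>0$. The uniform local limit theorem (see Ref. [13]) states that, with an absolute constant $C$,

$$
\left|\sqrt V\,P(\Sigma=j)-\phi\!\left(\frac{j-M}{\sqrt V}\right)\right|\le\frac C{\sqrt V}. \tag{6}
$$

In particular $P(\Sigma=j)\le C/\sqrt V$. Tilting the law by $e^{\theta\Sigma}$ with $|\theta|\le1$ gives another Bernoulli sum and changes the variance by a factor of at most $e$. Thus $\langle e^{\theta(\Sigma-M)}\rangle\le e^{e\theta^2V/2}$, and the choice $|\theta|=1/\max(1,\sqrt V)$ yields

$$
P(\Sigma=j)\le\frac C{\sqrt V}\exp\left(-\frac{|j-M|}{\max(1,\sqrt V)}\right). \tag{7}
$$

## 3. Results

*A bound for every $N$.* We begin with arbitrary $D_j$. Let $\tau_j=R^2/4D_j$, let $\mathcal E_j$ be independent exponential variables of mean one, and let $\Theta$ be the $m$th largest of the numbers $\tau_j/\mathcal E_j$. Then $P(K(t)\ge m)=P(\Theta\ge t)$, so $\langle T_N^{(m)}\rangle=\langle\Theta\rangle$. These are the means calculated in Ref. [3].

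For $s\ge0$ we have $(T_N^{(m)}-s)_+\le\int_s^\infty\mathbf 1\{K\ge m\}dt$, and the right side has mean $\langle(\Theta-s)_+\rangle$. Together with the equality of the means, this gives

$$
\langle F(T_N^{(m)})\rangle\le\langle F(\Theta)\rangle\qquad\text{for every convex }F. \tag{8}
$$

This is an instance of the comonotonic bound for sums [14].

For equal $D_j$, Rényi's representation [15] says that $U=1/\Theta$ is distributed as $\sum_{i=k+1}^N\mathcal E_i/i$. Call its mean $u_0$ and its standard deviation $s_0$. The $n$th cumulant of $(U-u_0)/s_0$ is at most $(n-1)!$, so all moments of this variable are bounded.

The weights $w_i=1/(iu_0)$ sum to one and are at most $1/\ln m$. For $\ln m\ge2n$, the inequality of arithmetic and geometric means and the log-convexity of $\Gamma$ give
$$
\langle(u_0/U)^n\rangle\le\prod_i\Gamma(1-nw_i)\le\pi^n .
$$
In regimes I–III, comparison of sums with integrals shows that $b/a^2\asymp s_0$, $|1/a-u_0|=O(s_0)$ and $au_0\to1$. Since
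$$
\frac{\Theta-a}{b}=\frac{1/a-U}{b/a^2}\cdot\frac1{aU},
$$
the Cauchy–Schwarz inequality gives, in these regimes and for every $n$,

$$
\limsup_{N\to\infty}\ \langle|\Theta-a|^n\rangle/b^n<\infty. \tag{9}
$$

Now write

$$
\frac{T_N^{(m)}-a}{b}=\int_{-a/b}^\infty\big[\mathbf 1\{K(t_x)\ge m\}-\mathbf 1\{x<0\}\big]dx. \tag{10}
$$

If uniformly bounded processes converge in finite-dimensional distributions to a measurable process, their integrals over a bounded interval converge in law, because each moment converges by dominated convergence. The integrand in Eq. (10) has mean modulus at most $P(|\Theta-a|\ge b|x|)$, so Eq. (9) makes the contribution of large $|x|$ uniformly small. In regimes I–III it therefore suffices to find the finite-dimensional limit of the integrand. By Eqs. (8) and (9), all moments then converge too.

*All, or almost all, particles inside.* In regime I we use time inversion. If $\mathbf r(t)$ is the path of a particle, $\mathbf W(l)=l\,\mathbf r(1/l)$ has the same law, and the particle is outside at time $1/l$ exactly when $|\mathbf W(l)|>l$.

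Fix $v_1<\dots<v_n$, and put $h_i=v_i-v_1$ and $l_i=L+v_i+o(1)$. Given $|\mathbf W(l_1)|>l_1$, one has $|\mathbf W(l_1)|^2=l_1^2+l_1\mathcal E$ with $\mathcal E$ exponential. Hence $2(|\mathbf W(l_1)|-l_1)\to\mathcal E$. Since $l_1\to\infty$, only the radial component of the later increments affects $|\mathbf W|$ in the limit. With $B$ a standard Brownian motion, it follows that

$$
N\,P(\text{outside at all times }1/l_i)\to e^{-v_1}P\big(\mathcal E+\sqrt2B(h_i)-2h_i>0\text{ for all }i\big). \tag{11}
$$

Following Ref. [10], take Poisson points $z_j$ of intensity $e^{-z}dz$ and independent two-sided Brownian motions $B_j$. Let $n(v)$ count the paths
$$
\xi_j(v)=z_j+\sqrt2B_j(v)-|v|-v
$$
that are positive at $v$. The mean number positive at all the $v_i$ is $\langle\exp\min_i(\sqrt2B(v_i)-|v_i|-v_i)\rangle$. The Cameron–Martin change of measure with density $e^{\sqrt2B(v_1)-|v_1|}$ turns this into the right side of Eq. (11).

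By inclusion–exclusion and the Poisson limit of the multinomial law, $N-K(t_x)$ converges to $n(-x)$ in finite-dimensional distributions. We conclude that, jointly for finitely many $k$ and with all moments,

$$
\ln^2\!N\left(T_N^{(N-k)}-\frac1{\ln N}\right)\Rightarrow Y_k=\int_{-\infty}^\infty\big[\mathbf 1\{n(v)\le k\}-\mathbf 1\{v>0\}\big]dv. \tag{12}
$$

By subtraction, $\ln^2\!N\;\tilde T_N^{(N-k)}\Rightarrow\int\mathbf 1\{n(v)=k\}dv$ for $k\ge1$.

The variable $Y_k$ is not constant. The counts $n(v)$ and $n(v')$ share a Poisson summand of positive mean and are otherwise independent, so the indicators in Eq. (12) have strictly positive covariance. Nor is $Y_k$ Gaussian. The argument for Eq. (8) compares it with the logarithm of a gamma variable of shape $k+1$, and gives $\langle e^{\theta Y_k}\rangle\le\Gamma(k+1+\theta)/k!=e^{o(\theta^2)}$ as $\theta\to\infty$.

For $k=0$ the variance is simple. With two times at distance $h$, the probability on the right of Eq. (11) is $(\operatorname{erfc}\sqrt h+e^{-h})/2$. Therefore
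$$
P\big(n(v)=n(v+h)=0\big)=\exp\Big[-\tfrac12e^{-v}\big(1+e^{-h}+\operatorname{erf}\sqrt h\big)\Big].
$$
We subtract $\exp[-e^{-v}(1+e^{-h})]$ and integrate over $v$ by Frullani's formula, obtaining

$$
\operatorname{Var}T_N\sim\frac{2}{\ln^4N}\int_0^\infty\ln\frac{2(1+e^{-h})}{1+e^{-h}+\operatorname{erf}\sqrt h}\,dh. \tag{13}
$$

Consider next unequal diffusion coefficients, with all $\tau_j$ in a fixed interval $[\tau_-,\tau_+]\subset(0,\infty)$. Define $L$ by $\sum_je^{-\tau_jL}=1$, so that $L\asymp\ln N$. Along a subsequence, the probability measures $\sum_je^{-\tau_jL}\delta_{\tau_j}$ converge to some $\nu$. Then $L^2(T_N-1/L)$ converges in law to the integral defining $Y_0$, with $\xi_j(v)$ replaced by $\xi_j(\vartheta_jv)$ and the $\vartheta_j$ drawn independently from $\nu$.

To see this, apply the calculation of Eq. (11) to particle $j$ at the inverse times $\tau_j(L+v_i)$. It is uniform in $\tau_j$, and summing over $j$ gives the stated Poisson limit. The mean modulus of the integrand in Eq. (10) is at most $e^{\tau_-x}$ for $x<0$, and at most $\exp(-e^{\tau_-x/2})$ for $0<x\le L$. For $x>L$ and $N\ge4$ it is at most $\exp(-e^{\tau_-L/2}/2)\min(1,\tau_+/t_x)^2$, whose integral tends to zero. The tails are thus again negligible.

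*At least $m$ particles inside, for large $m$.* We return to equal $D_j$ and take regimes II and III, where $\sigma\to\infty$ and $b/a\le1/\sigma$. Expanding Eq. (2) gives, uniformly for bounded $x$,

$$
Np(t_x)=m-\sigma x+o(\sigma),\qquad Np(t_x)q(t_x)\sim\sigma^2,\qquad Np'(t_x)\sim-\sigma/b. \tag{14}
$$

Given that a particle is inside at time $t$, its density is uniform up to a factor between $e^{-1/t}$ and $e^{1/t}$. In regime III, $t_x\to\infty$ and $p(t_x)\to0$. The correlation coefficient of $\eta_j(t_x)$ and $\eta_j(t_{x'})$ therefore tends to $\rho(\beta(x-x'))$.

In regime II, take $t<t+h$ in the window. The probability of being outside at $t$ and inside at $t+h$ is the average, over the displacement $\mathbf r$, of the integral of $g_t$ over the crescent $(\mathcal S-\mathbf r)\setminus\mathcal S$. On this crescent the ratio of $g_t$ to $q(t)/\pi t$ lies between $e^{-(2|\mathbf r|+|\mathbf r|^2)/t}$ and $1$. Since $(1+u)\sqrt h\to0$, dominated convergence gives, uniformly,

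$$
N\,P(\text{out at }t,\ \text{in at }t+h)\sim N\,P(\text{in at }t,\ \text{out at }t+h)\sim ku\sqrt{h/\pi}. \tag{15}
$$

The two quantities are equivalent because they differ by $N[q(t+h)-q(t)]\sim ku^2h$. Moreover $ku/\sigma^2=u/(1-e^{-u})\le1+u$, so both are $o(\sigma^2)$. The correlation coefficient thus tends to one.

Setting $\beta=0$ in regime II, the central limit theorem now gives, in finite-dimensional distributions,

$$
\frac{K(t_x)-m}{\sigma}\Rightarrow G(\beta x)-x. \tag{16}
$$

Consequently, with all moments,

$$
\frac{T_N^{(m)}-a}{b}\Rightarrow Z_\beta=\int_{-\infty}^\infty\big[\mathbf 1\{G(\beta x)>x\}-\mathbf 1\{x<0\}\big]dx. \tag{17}
$$

In regime II, $Z_0=G(0)$ is standard normal, and
$$
\operatorname{Var}T_N^{(m)}\sim\frac{m}{N(N-m)}\,\ln^{-4}\frac N{N-m}.
$$

For general $\beta$, let $\phi_r$ be the standard bivariate normal density with correlation $r$. The covariance of the indicators at $x$ and $x+s$ is $\int_0^{\rho(\beta s)}\phi_r(x,x+s)\,dr$. Integration over $x$ and $s$ gives

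$$
\operatorname{Var}Z_\beta=\int_0^\infty ds\int_0^{\rho(\beta s)}\frac{dr}{\sqrt{\pi(1-r)}}\exp\left(-\frac{s^2}{4(1-r)}\right)>0. \tag{18}
$$

For $\beta>0$ this law is not Gaussian. Fix an integer $n$. If $Z_\beta>2z$, the set $\{x>z:G(\beta x)>x\}$ has length greater than $z$. For large $z$, its $n$-tuples with mutual distances at least $n/\beta$ then have volume at least one. For each such tuple, $\sum_iG(\beta x_i)$ has variance at most $2n$ by Eq. (5). It exceeds $\sum_ix_i$ with probability at most $\exp(-z\sum_ix_i/4)$. Markov's inequality gives
$$
P(Z_\beta>2z)\le(4/z)^ne^{-nz^2/4}.
$$
As $n$ is arbitrary, this tail is lighter than that of any nondegenerate Gaussian.

*Low thresholds.* In regime IV the window is much longer than $\tau$, and a different argument is needed. We show that both times, centred and divided by their standard deviations, tend to a standard normal variable, and that

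$$
\operatorname{Var}T_N^{(m)}\sim\frac{\binom{2m-2}{m-1}}{(m-1)4^{m-1}}\;N\ln\frac N{m^{3/2}},\qquad 
\operatorname{Var}\tilde T_N^{(m)}\sim\frac{m+1}{2m^2}\operatorname{Var}T_N^{(m)}. \tag{19}
$$

Passing to subsequences, we may suppose that $m$ is constant or tends to infinity. Let $f_t$ be either $\mathbf 1\{K(t)\ge m\}$ or $\sqrt m\,\mathbf 1\{K(t)=m\}$. The times $t<1$ contribute $O(1)$ in mean square to $\int f_t\,dt$, since $P(K(t)=m)$ is exponentially small in $N$ there. We discard them.

For $1\le s<t=s+h$, let $\kappa(s,t)$ be the correlation coefficient of $\eta_j(s)$ and $\eta_j(t)$. A particle inside at $s$ is inside at $t$ with probability between $e^{-4/h}/h$ and $1/h$. Hence
$$
\kappa(s,t)=\sqrt{\frac{p(s)}{q(s)p(t)q(t)}}\left[\frac{s}{th}+O(h^{-2})\right].
$$
The prefactor is at most $C\sqrt{t/s}\le C\sqrt{1+h}$. Also, $h\kappa\to1$ when $h\to\infty$ and $h/s\to0$.

For two indicators, $\kappa^2$ is the product of the two regression slopes, each of modulus at most one. Thus $\kappa^2\le|P(\text{in at }t\mid\text{in at }s)-P(\text{in at }t\mid\text{out at }s)|$. The first probability is at most $1-(1-\rho(h))/e$, and the second is at most $1/2$ because the disc is convex. Altogether,

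$$
|\kappa|\le\frac C{1+h},\qquad1-|\kappa|\ge c\min(1,\sqrt h). \tag{20}
$$

Put $y=Np(t)/m$ and $\chi(t)=(ye^{1-y})^m$. Stirling's formula gives $\sqrt m\,P(K(t)=m)\le C\chi$, and Chernoff's bound gives $\operatorname{Var}\mathbf 1\{K(t)\ge m\}\le\chi$. For $y\le1/2$ we have $\chi\le e^2y^2(\sqrt e/2)^{m-2}$, and for $y\ge1/2$ we have $\chi\le Ce^{-c\sqrt m|1-y|}$. Therefore $(1+1/y)^2(1+\sqrt m|1-y|)^3\chi\le C$.

Since $t\le1/p(t)\le t+1$, at $t=t_x$ one has $\sqrt m(1/y-1)=x(1+o(1))+o(1)$ uniformly. Combining these facts,

$$
y^{-d}\big(1+\sqrt m|1-y|\big)\chi(t_x)\le C(1+|x|)^{d-2},\qquad0\le d\le2. \tag{21}
$$

We now use Hoeffding's decomposition [16]:
$$
f_t-\langle f_t\rangle=\sum_{n=1}^Nc_n(t)e_n(t),\qquad e_n(t)=\binom Nn^{-1/2}\sum_{|I|=n}\prod_{j\in I}\frac{\eta_j(t)-p}{\sqrt{pq}} .
$$
Independence of the particles gives $\langle e_n(s)e_{n'}(t)\rangle=\delta_{nn'}\kappa(s,t)^n$. For the two choices of $f_t$, respectively,

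$$
c_1=\frac{mq}{\sqrt{Npq}}\,P(K=m),\qquad c_1=\frac{\sqrt m\,(m-Np)}{\sqrt{Npq}}\,P(K=m). \tag{22}
$$

The higher coefficients satisfy, for $0\le z<1$,

$$
Q_t(z):=\sum_{n\ge2}c_n(t)^2z^n\le\frac{C\chi(t)z^2}{\sqrt{1-z}}. \tag{23}
$$

For the first choice of $f_t$ this follows from $Q_t(z)\le z^2\operatorname{Var}f_t$. For the second, resample each $\eta_j(t)$ independently with probability $1-z$, and call the new count $K'$. Then $Q_t(z)\le mP(K=K'=m)$. For $z\ge1/2$, the conditional law of $K'$ given $K=m$ is that of a Bernoulli sum with variance at least $m(1-z)/2e$, so Eq. (7) gives Eq. (23). For $z<1/2$ we use $Q_t(z)\le4z^2Q_t(1/2)$.

By Eqs. (20), (21) and (23), the terms with $n\ge2$ contribute to $\operatorname{Var}\int f_t\,dt$ at most
$$
\iint Q_s(|\kappa(s,t)|)\,ds\,dt\le C\int\chi(s)\,ds=O(b).
$$

The term $n=1$ has variance
$$
2b\int dx\;c_1(t_x)\int_0^\infty c_1(t_x+h)\,\kappa(t_x,t_x+h)\,dh .
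$$
By Eq. (21), $|c_1(t_x)|\le C(1+|x|)^{-3/2}$. Furthermore, $c_1(t_x)$ converges locally uniformly to a continuous function $\bar c(x)$. If $m\to\infty$, Eq. (6) gives $\bar c=\phi(x)$ or $x\phi(x)$. If $m$ is fixed, the limiting range is $x>-\sqrt m$. There, with $\lambda=m/(1+x/\sqrt m)$, the Poisson limit gives $\bar c=\lambda^{m-1/2}e^{-\lambda}/(m-1)!$, multiplied by $(m-\lambda)/\sqrt m$ for the second choice of $f_t$.

In the inner integral, the range $h>b$ contributes $O(1)$ and the range $h\le b$ contributes $O(\ln b)$, uniformly in $x$. For fixed $x$, the range $\ln b\le h\le b/\ln b$ contributes $(\bar c(x)+o(1))\ln b$, and the rest $O(\ln\ln b)$. Dominated convergence yields

$$
\operatorname{Var}\int f_t\,dt\sim2b\ln b\int\bar c(x)^2dx. \tag{24}
$$

For fixed $m$ we substitute $b\,|dx|\sim N\lambda^{-2}d\lambda$, and the resulting gamma integrals give Eq. (19). For $m\to\infty$ the integrals of $\bar c^{\,2}$ are $1/(2\sqrt\pi)$ and $1/(4\sqrt\pi)$, which agree with Eq. (19) by Stirling's formula.

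It remains to prove that the term $n=1$ is asymptotically normal. It is a centred sum of $N$ independent copies of $\zeta=\int w(t)\eta_1(t)dt$, where $w=c_1/\sqrt{Npq}$. Equation (21) gives
$$
|w(t_x)|\le\frac{C}{\sqrt m\,(1+|x|)},\qquad N\int|w|\,p\,dt\le C\sqrt m\,b .
$$
From any starting point, a particle is inside after a time $h$ with probability at most $\min(1,1/h)$. Splitting at $h=b$, and using Cauchy–Schwarz for $h>b$, we find
$$
\sup_s\int_0^\infty|w(s+h)|\min(1,1/h)\,dh\le Cm^{-1/2}\ln b .
$$
Ordering three times and applying the Markov property then gives
$$
N\langle|\zeta|^3\rangle\le Cm^{-1/2}b\ln^2b=o\big((b\ln b)^{3/2}\big).
$$
Lyapunov's theorem completes the proof.

Equations (12), (17) and (19) cover every subsequence. Hence *the standardized $T_N^{(m)}$ tends to a normal law if and only if $N-m\to\infty$ and $|\ln(m/N^{2/3})|\to\infty$.*

*Exactly $m$ particles inside, for large $m$.* Only $\tilde T_N^{(m)}$ in regimes II and III is left. Differentiating $P(K(t)\ge m+1)$ shows that $kP(K(t)=m)/t^2$ is the density of $\Theta$ for the threshold $m+1$. Equation (9) holds for that variable with the same $a$ and $b$. Therefore $\langle\tilde T_N^{(m)}\rangle\sim a^2/k=b/\sigma$, and the fraction of this mean coming from $|x|>A$ is uniformly small for large $A$. We may thus fix $A$, study
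$$
X_j=\sigma\int_{-A}^A\mathbf 1\{K(t_x)=j\}\,dx
$$
at $j=m$, and let $A\to\infty$ at the end.

Put $\Delta=\sigma$ in regime III and $\Delta=(4k/\pi)^{1/3}$ in regime II. For $0<\epsilon<1$, let $\bar X$ be the average of $X_j$ over $m\le j<m+\epsilon\Delta$. We first compare $X_m$ with $\bar X$. Below, $j,j'$ are levels with $(j-m)/\Delta\to z$ and $(j'-m)/\Delta\to z'$, where $z,z'\in[0,1]$.

Let $\alpha$ be the probability that a particle inside at $t$ is outside at $t+h$, and $\alpha'$ the probability that a particle outside at $t$ is inside at $t+h$. Here $h$ may have either sign. Given $K(t)=j$, the count $K(t+h)$ is a Bernoulli sum with

$$
\begin{aligned}
M&=j+N[p(t+h)-p(t)]-(j-Np(t))(\alpha+\alpha'),\\
V&=j\alpha(1-\alpha)+(N-j)\alpha'(1-\alpha').
\end{aligned} \tag{25}
$$

In regime III, take $x<x'$ and put $r=\rho(\beta(x'-x))$. Then $\alpha\to1-r$ and $N\alpha'\sim m(1-r)$, so $V\sim\sigma^2(1-r^2)$. By Eq. (5), $V\ge c\sigma^2|x-x'|^{1/2}$ uniformly. Equations (6) and (7) show that $\sigma^2P(K(t_x)=j,K(t_{x'})=j')$ tends to $\phi_r(x+z,x'+z')$ and is bounded by $C|x-x'|^{-1/4}$. Thus $\langle X_jX_{j'}\rangle$ tends to a continuous function of $(z,z')$. The convergence is uniform, since it holds along all such sequences of levels. It follows that

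$$
\lim_{\epsilon\to0}\limsup_{N\to\infty}\ \langle(X_m-\bar X)^2\rangle=0. \tag{26}
$$

By Eq. (16), $\bar X\Rightarrow\epsilon^{-1}\int_{-A}^A\mathbf 1\{0\le G(\beta x)-x<\epsilon\}dx$. The same continuous kernel shows that this converges in mean square as $\epsilon\to0$, and the limit is by definition a local time. In regime III, therefore,

$$
\frac{\tilde T_N^{(m)}}{\langle\tilde T_N^{(m)}\rangle}\Rightarrow\int_{-\infty}^\infty\delta\big(G(\beta x)-x\big)\,dx. \tag{27}
$$

In regime II, $\Delta\to\infty$ and $(\Delta/\sigma)^3\le(4/\pi)(1+u)^2b\to0$. The relevant time scale is $h_0=b\Delta/\sigma$, which is much smaller than $b$. Our choice of $\Delta$ makes the right side of Eq. (15) equal to $\frac12\Delta^2|s|^{1/2}$ at lag $h_0|s|$. Uniformly in the window, Eqs. (14) and (25) then give
$$
V\sim\Delta^2|s|^{1/2}=o(\sigma^2),\qquad\alpha+\alpha'=O(V/\sigma^2),\qquad M-j=-\Delta s(1+o(1))+o(\sqrt V).
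$$
Equation (6) yields, for $s\ne0$,

$$
\Delta\,P\big(K(t+h_0s)=j'\mid K(t)=j\big)\to|s|^{-1/4}\phi\!\left(\frac{z'-z+s}{|s|^{1/4}}\right). \tag{28}
$$

By Eq. (7), the left side is at most $C|s|^{-1/4}\exp(-|s|^{3/4}/2)$. Let $\Psi(z'-z)$ be the integral of the right side over $s\in\mathbb R$. Then $\Psi$ is continuous and $\langle X_jX_{j'}\rangle\to\Psi(z'-z)\int_{-A}^A\phi$, so Eq. (26) holds again.

To identify the law we look at the process from one of its visits to the level, as in Berman's treatment of sojourns [17]. Condition on $K(t_x)=j$, with $|x|<A$. By symmetry we may specify which $j$ particles are inside, and the particles then remain independent.

Consider the event that a particle has different indicators at the times $t_x+h_0s$ and $t_x+h_0s'$. Its conditional probability is $o(1)$ for each particle. Since $j\sim Np$ and $N-j\sim Nq$, Eq. (15) shows that these probabilities add up to $(1+o(1))\Delta^2|s-s'|^{1/2}$. This is consequently the variance of the increment of $K$. By the central limit theorem, in finite-dimensional distributions,
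$$
\frac{K(t_x+h_0s)-j}{\Delta}\Rightarrow H(s)-s ,
$$
where $H$ is two-sided fractional Brownian motion, with $H(0)=0$ and $\langle(H(s)-H(s'))^2\rangle=|s-s'|^{1/2}$. The bound after Eq. (28) controls large $|s|$. Under the conditioning, therefore,
$$
\bar X\Rightarrow\Lambda^{\epsilon,z}=\frac1\epsilon\int_{-\infty}^\infty\mathbf 1\{0\le z+H(s)-s<\epsilon\}\,ds .
$$

On bounded intervals, fractional Brownian motion with a linear drift has a local time that is continuous in the level, both almost surely and in mean square [18]. Also, $H(s)/s\to0$ almost surely as $|s|\to\infty$. As $\epsilon\to0$, uniformly in $0\le z\le\epsilon$, we thus have almost surely
$$
\Lambda^{\epsilon,z}\to\Lambda=\int_{-\infty}^\infty\delta(H(s)-s)\,ds .
$$
The mean of this local time is
$$
\langle\Lambda\rangle=\Psi(0)=2\int_0^\infty s^{-1/4}\phi(s^{3/4})\,ds=\frac43 .
$$

For $\theta>0$, let $F(\lambda)=(1-e^{-\theta\lambda})/\lambda$, with $F(0)=\theta$. In $\langle1-e^{-\theta\bar X}\rangle=\langle\bar XF(\bar X)\rangle$, write the first factor as an average over $j$ and an integral over $x$. The conditional limit above gives
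$$
\langle1-e^{-\theta\bar X}\rangle\to\int_{-A}^A\phi(x)\,dx\;\cdot\;\frac1\epsilon\int_0^\epsilon\langle F(\Lambda^{\epsilon,z})\rangle\,dz .
$$
We let $\epsilon\to0$, using Eq. (26), and then $A\to\infty$. The continuity theorem for Laplace transforms shows that throughout regime II

$$
\frac{\tilde T_N^{(m)}}{\langle\tilde T_N^{(m)}\rangle}\Rightarrow X,\qquad\langle e^{-\theta X}\rangle=1-\left\langle\frac{1-e^{-\theta\Lambda}}{\Lambda}\right\rangle. \tag{29}
$$

This law contains no parameter. Differentiating at $\theta=0$ gives $\langle X\rangle=1$ and $\langle X^2\rangle=\langle\Lambda\rangle$, so that $\operatorname{Var}X=1/3$.

## 4. Conclusions

We have found the large-$N$ laws of the three joint residence times whose means were obtained in Ref. [3], over the whole range $2\le m\le N$. The transition at $m\asymp N^{2/3}$ occurs when the time $\tau N/m^{3/2}$ that the count needs to pass the threshold is comparable with the time $\tau$ in which the population of the disc is renewed.

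Below the transition, many renewals are averaged and both threshold times are Gaussian. For example, the coincidence time $T_N^{(2)}$ has mean asymptotic to $N\tau$ and variance asymptotic to $\frac12\tau^2N\ln N$. Above it, as long as $N-m\to\infty$, $T_N^{(m)}$ is again Gaussian, but the fluctuations of $\tilde T_N^{(m)}$ remain comparable with its mean.

Equations (27) and (29) assert convergence in law; we have not proved that the variances converge in these two cases. The exact distributions at finite $N$ also remain open, although Eq. (8) bounds every convex average of $T_N^{(m)}$.
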